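\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\zb}{\overline{z}}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\hull}[1]{\widehat{#1}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\poly}{\mathscr{P}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rl}{Re}
\DeclareMathOperator{\im}{Im}

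\begin{document}

\title[Bishop's dichotomy at degenerate CR singularities]{Bishop's dichotomy for real surfaces in $\mathbb{C}^2$\\ holds exactly up to order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polynomially convex; CR singularity; Maslov-type index; analytic disc}
\subjclass[2020]{Primary: 32E20; Secondary: 32V40, 30C15}

\begin{abstract}
Let $M=\{w=p(z,\zb)+o(|z|^k)\}$ be a real surface in $\cplx^2$ with a nonparabolic CR singularity of order $k$ at the origin. For $k=2$, it is classical that $M$ is locally polynomially convex if and only if the Maslov-type index of the singularity is not positive. We prove the same for $k=3$ and $k=4$, with no restriction on $p$ or on the remainder. This classifies all nonparabolic cubic and quartic singularities. The statement is false for every $k\geq5$. In all orders, we prove that $M$ is locally polynomially convex when the index takes its least possible value $1-k$, and that local polynomial convexity passes from the graph of $p$ to $M$.
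\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

For a compact set $X\subset\cplx^n$, let $\hull X$ be the set of points $x$ such that $|P(x)|\le\max_X|P|$ for all holomorphic polynomials $P$, and let $\poly(X)$ be the uniform closure of these polynomials on $X$. One calls $X$ \emph{polynomially convex} if $\hull X=X$. A surface $M\subset\cplx^2$ is \emph{locally polynomially convex} at a point if its intersection with some closed ball centred there is polynomially convex. By Wermer \cite{We}, this holds at every totally real point. What remains is to understand the \emph{CR singularities}, the points where the tangent plane is a complex line.

Throughout the paper, $k\ge2$ and
\begin{equation}\label{eq-M}
M=\{(z,w): w=f(z)\},\qquad f(z)=p(z,\zb)+o(|z|^k),
\end{equation}
where $f$ is of class $\smoo^k$ near $0$ and $p$ is a homogeneous polynomial of degree $k$. We write $S$ for the graph of $p$.

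\begin{definition}
The origin is a \emph{nonparabolic CR singularity of order $k$} of $M$ if $p_{\zb}=\bdy p/\bdy\zb$ vanishes only at $z=0$. Its \emph{Maslov-type index} $\Ind_M(0)$ is the winding number of $f_{\zb}$ along a small circle about $0$, which equals that of $p_{\zb}$.
\end{definition}

In this situation $p_{\zb}$ is a product of $k-1$ factors $\alpha z+\beta\zb$ with $|\alpha|\ne|\beta|$. We call such a factor \emph{elliptic} if $|\alpha|>|\beta|$ and \emph{hyperbolic} if $|\alpha|<|\beta|$. The index is the number of elliptic factors minus the number of hyperbolic ones, so it is one of $k-1,k-3,\dots,1-k$. In order two it settles the problem.

\begin{result}[Bishop \cite{Bi}; Forstneri\v{c}--Stout \cite{FS}]\label{res-BFS}
Let the origin be a nonparabolic CR singularity of order two. Then $M$ is locally polynomially convex at $0$ if and only if $\Ind_M(0)\le0$.
\end{result}

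We refer to this equivalence as \emph{Bishop's dichotomy}. The parabolic points of order two were studied by J\"oricke \cite{Jo}. For $k\geq3$, earlier work gives partial answers of three kinds.

Wiegerinck \cite{Wi} attached analytic discs to $M$ when the index is positive and a subharmonicity condition holds. He also found surfaces of negative index that are not locally polynomially convex, so the dichotomy cannot hold in every order.

Bharali \cite{B1,B2} proved local polynomial convexity when one monomial of $p$ dominates the others in a suitable sense. In \cite{B3} he treated real-valued $p$, attached discs when the index is positive, and conjectured that the dichotomy holds for all real-valued $p$.

Gorai \cite{Go} studied those cubic surfaces for which $S$ pulls back to a union of three planes. They form the one-parameter family $p=(z+t\zb)^3$. He proved that $M$ is not locally polynomially convex for $t<1$ and is so for $t>\sqrt{3/2}$. He conjectured that the threshold is $t=1$, and asked what happens for the cubic surfaces outside this family. Gorai, Karak and Mondal \cite{GKM} recently considered $p=(z+t\zb)^k$. They obtained local polynomial convexity for $t>1/\sin(\pi/k)$ and its failure for $t<1/(k-2)$.

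Our main theorem decides the question for every nonparabolic singularity of order three or four. By a \emph{holomorphic graph attached to $M$} we mean the graph of a function $g\not\equiv f$ that is holomorphic on a bounded domain $D$, continuous on $\ba D$, and equal to $f$ on $\bdy D$. It lies in the hull of its boundary.

\begin{theorem}\label{thm-main}
Let the origin be a nonparabolic CR singularity of $M$ of order three or four. The following are equivalent:
\begin{itemize}
\item[(a)] $M$ is locally polynomially convex at the origin;
\item[(b)] $\Ind_M(0)\le0$;
\item[(c)] some neighbourhood of the origin contains no holomorphic graph attached to $M$.
\end{itemize}
\end{theorem}

When these conditions hold, the theorem of O'Farrell, Preskenis and Walsh \cite{OPW} shows that every continuous function on a small disc about $0$ is a uniform limit of polynomials in $z$ and $f$. In order three, the Schur--Cohn test makes (b) explicit.

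\begin{corollary}\label{cor-cubic}
Let $p=a_0z^3+a_1z^2\zb+a_2z\zb^2+a_3\zb^3$, and assume that the origin is nonparabolic. Then $M$ is locally polynomially convex at the origin if and only if
\[
|a_1|^2-9|a_3|^2\le 2\,\big|\ba{a_1}a_2-3\ba{a_2}a_3\big|.
\]
\end{corollary}

The bound on the order in Theorem~\ref{thm-main} is sharp.

\begin{theorem}\label{thm-sharp}
Let $k\ge5$, and let $j\equiv k-1 \pmod 2$ satisfy $5-k\le j\le0$. There are two homogeneous polynomials of degree $k$ whose graphs have nonparabolic singularities of index $j$, such that the first graph is locally polynomially convex at the origin and the second has arbitrarily small analytic discs attached to it.
\end{theorem}

The next three theorems hold in every order. The first extends the theorem of Forstneri\v{c} and Stout to a nonempty open set of leading terms in each degree.

\begin{theorem}\label{thm-minimal}
If the origin is a nonparabolic CR singularity of order $k$ and $\Ind_M(0)=1-k$, then $M$ is locally polynomially convex at the origin.
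\end{theorem}

\begin{theorem}\label{thm-stable}
Let the origin be a nonparabolic CR singularity of $M$. If $S$ is locally polynomially convex at the origin, then so is $M$.
\end{theorem}

\begin{theorem}\label{thm-positive}
Let $f$ be any function of class $\smoo^2$ near a closed disc $\ba\Delta$. Suppose that $f_{\zb}$ has no zero on $\bdy\Delta$ and has positive winding number there. Then there is a holomorphic graph, over a domain $D\subset\Delta$, attached to the graph of $f$.
\end{theorem}

\begin{corollary}[Bharali's conjecture]\label{cor-thin}
Bishop's dichotomy holds at every nonparabolic CR singularity for which $p$ is real-valued.
\end{corollary}

\begin{remark}
For $p=(z+t\zb)^k$, all the factors of $p_{\zb}$ are hyperbolic if $t>1$ and elliptic if $0<t<1$. The conjectures in \cite{Go,GKM} are therefore special cases of Theorems~\ref{thm-minimal} and~\ref{thm-positive}. For $k\ge5$ there is exactly one value of the index, namely $3-k$, for which we do not know whether it determines local polynomial convexity.
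\end{remark}

The main work is the implication (b)$\Rightarrow$(a) in Theorem~\ref{thm-main}. We do not use unions of planes or Kallin's lemma. The argument has the following parts.
\begin{itemize}
\item Since $S$ is invariant under dilations, a complex curve that meets it only negatively forces the hull to be trivial over the points of intersection. This combines Oka's continuity principle with the quadratic kernel of \cite{We}.
\item If $p_{\zb}$ has at most one elliptic factor, then the plane curve $p/z^k$, which was also used in \cite{Wi}, turns left by less than $\pi$ in each period. We deduce that the hull is trivial as soon as $w/z^k$ is bounded on it.
\item In orders three and four, the critical points of $p(1,\xi)$ yield this bound. In one quartic case the reason is topological: a certain product of two squares in a free group is not a square.
\end{itemize}

Section~\ref{sec-prelim} contains the basic lemmas. We prove Theorem~\ref{thm-stable} in Section~\ref{sec-stable}, and study hulls on which $w/z^k$ is bounded in Section~\ref{sec-bounded}. The theorems on polynomial convexity are proved in Section~\ref{sec-convex}, and those on attached curves in Section~\ref{sec-hull}. Section~\ref{sec-questions} lists what remains open.

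\section{Preliminaries}\label{sec-prelim}

We use the following standard facts \cite{St}. An element of $\poly(X)$ is invertible if and only if it has no zero on $\hull X$. Every point of $\hull X$ is represented on $\poly(X)$ by a probability measure on $X$. Hulls are upper semicontinuous: a given neighbourhood of $\hull X$ contains $\hull Y$ for all compact $Y$ in a small enough neighbourhood of $X$. For a set $W$, we write $bW=\ba W\setminus W$.

\begin{result}[Rossi's local maximum principle; see \cite{Ro,St}]\label{res-rossi}
Let $W$ be a relatively open subset of $\hull X\setminus X$, and let $\varphi$ be plurisubharmonic near $\ba W$. Then $\sup_W\varphi\le\max_{bW}\varphi$. In particular, $W\subset\hull{bW}$.
\end{result}

\noindent To obtain this form, take $c>\max_{bW}\varphi$ and extend $\max(\varphi,c)$ by the constant $c$ to a neighbourhood of $\hull X$. Then apply \cite[Theorem~4.3.4]{Ho} in a Runge neighbourhood of $\hull X$.

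\begin{result}[Grace--Walsh--Szeg\H{o}; see {\cite[\S3.4]{RS}}]\label{res-GWS}
Let $\Phi(b_1,\dots,b_n)$ be a symmetric polynomial of degree at most one in each variable. If $b_1,\dots,b_n$ lie in a closed disc, then $\Phi(b_1,\dots,b_n)=\Phi(b,\dots,b)$ for some $b$ in that disc.
\end{result}

We need two simple consequences of Result~\ref{res-rossi}.

\begin{lemma}\label{lem-max}
Let $X\subset\{|z|\le1\}\subset\cplx^2$ be compact, and let $W$ be a relatively open subset of $(\hull X\setminus X)\cap\{z\ne0\}$. If $\varphi$ is plurisubharmonic and bounded above near $\ba W\cap\{z\ne0\}$, then
\[
\sup_W\varphi\le\sup_{bW\cap\{z\ne0\}}\varphi .
\]
It suffices that $\varphi$ be bounded above on $\ba W\cap\{z\neq0\}$ itself.
\end{lemma}

\begin{proof}
Apply Result~\ref{res-rossi} to $\varphi+\eps\log|z|$ on $W\cap\{|z|>\delta\}$. Let $\delta\to0$, and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem-shrink}
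Let $N_r$ be the graph of a continuous function over $\{|z|\le r\}$. Suppose that there is $\rho\in(0,1)$ such that $\hull{N_r}\setminus N_r\subset\{|z|<\rho r\}$ for all $r\le r_0$. Then $N_{r_0}$ is polynomially convex.
\end{lemma}

\begin{proof}
The set $W_r=\hull{N_r}\setminus N_r$ has $bW_r\subset N_{\rho r}$, so $W_r\subset W_{\rho r}$ by Result~\ref{res-rossi}. Iterating, we find that $W_{r_0}$ lies in $\bigcap_r\hull{N_r}$. This intersection is a single point of $N_{r_0}$, so $W_{r_0}$ is empty.
\end{proof}

\subsection{Starlike sets and negative zeros}
Fix an integer $m\ge0$ and put $\delta_t(z,w)=(tz,t^mw)$. A compact set $X$ is \emph{starlike of weight $m$} if $\delta_tX\subset X$ for $0\le t\le1$. We write $X_0=X\cap\{z=0\}$.

\begin{lemma}\label{lem-oka}
Let $X$ be starlike of weight $m$, and let $R$ be an entire function such that $Z=X\cap R^{-1}\{0\}$ is finite. Assume that for some $\eta>0$ we have $|\arg R|\le\pi-\eta$ at all points of $X\setminus Z$ near $Z$. If $m=0$, assume also that $R$ has no zero on $\hull{X_0}$. Then $\hull X\cap R^{-1}\{0\}=Z$.
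\end{lemma}

\begin{proof}
There is $c>0$ such that $|R+\eps|\ge c\eps$ on $X$ for all small $\eps>0$. The functions $R_t=R\circ\delta_t+\eps$, $0\le t\le1$, form a continuous path in $\poly(X)$, and $|R_t|\ge c\eps$ on $X$. The element $R_0$ is invertible. Indeed, it is a nonzero constant if $m>0$, and if $m=0$ it has no zero on $\hull X$ because $\delta_0\hull X\subset\hull{X_0}$. The set of $t$ for which $R_t$ is invertible is open. It is also closed, since the inverses have norm at most $1/(c\eps)$. Hence $\eps/(R+\eps)\in\poly(X)$.

These functions are bounded by $1/c$ on $X$, and they converge pointwise to the indicator function of $Z$ as $\eps\to0$. They equal $1$ at any $x\in\hull X$ with $R(x)=0$. A representing measure for such an $x$ is therefore carried by $Z$, so $x\in\hull Z=Z$.
\end{proof}

Suppose now that $X\setminus X_0$ lies in the graph of a $\smoo^1$ function $F$ on $\cplx\setminus\{0\}$. A zero $(a,F(a))\in X\setminus X_0$ of a polynomial $P$ is called \emph{negative} if the map $z\mapsto P(z,F(z))$ has negative Jacobian at $a$. We say that $\hull X$ is \emph{trivial over} a subset of $\cplx\setminus\{0\}$ if every point of $\hull X$ over that subset belongs to $X$.

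\begin{lemma}\label{lem-negative}
Let $X$ be starlike and as above. Let $P$ be a polynomial that has no zero on $\hull{X_0}$ and whose zeros on $X$ are all negative. If $(a,F(a))$ is one of these zeros, then $\hull X$ is trivial over $a$.
\end{lemma}

\begin{proof}
The zeros are isolated, so they lie over finitely many points $a_1,\dots,a_n\neq 0$. Near $a_i$,
\[
P(z,F(z))=\alpha_i(z-a_i)+\beta_i\ba{(z-a_i)}+o(|z-a_i|),\qquad|\alpha_i|<|\beta_i|.
\]
Choose a polynomial $\chi(z)$ such that $e^{\chi(a_i)}\beta_i\prod_{l\ne i}(a_i-a_l)=1$ for each $i$, and set $R=e^{\chi}P\prod_l(z-a_l)$. On $X$, the function $R$ has the same zeros as $P$, and $\rl R\ge0$ near them. It has no zero on $\hull{X_0}$. Since $R$ vanishes on the lines $\{z=a_i\}$, Lemma~\ref{lem-oka} gives the conclusion.
\end{proof}

\subsection{The homogeneous model}
From now on, $p$ is nonparabolic of degree $k$. We put
\[
K=S\cap\{|z|\le1\},\qquad H=\hull K,\qquad H^*=H\cap\{z\ne0\}.
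\]
Both $K$ and $H$ are starlike of weight $k$, and both are invariant under $(z,w)\mapsto(-z,(-1)^kw)$. By homogeneity, $S$ is locally polynomially convex at $0$ if and only if $H=K$.

Let $q(\xi)=p(1,\xi)$. Then $p=z^kq(\zb/z)$ and $p_{\zb}=z^{k-1}q'(\zb/z)$. In the coordinate $u=w/z^k$, the surface $S\setminus\{0\}$ is given by
\[
u=\gamma(\arg z),\qquad\text{where}\quad\gamma(\theta)=q(e^{-2i\theta}).
\]
The curve $\gamma$ has period $\pi$. It is an immersion, because
\begin{equation}\label{eq-gammaprime}
\gamma'(\theta)=-2i\,\zb^{\,k+1}p_{\zb}\qquad\text{at }z=e^{i\theta}.
\end{equation}
The hyperbolic factors of $p_{\zb}$ correspond to the zeros of $q'$ in the unit disc $\disc$. Likewise, for $c\notin q(\bdy\disc)$, the form $p-cz^k$ is a product of $k$ elliptic or hyperbolic factors, and the hyperbolic ones correspond to the solutions of $q=c$ in $\disc$. Zeros and solutions are always counted with multiplicity.

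For $L=\alpha z+\beta\zb$, the derivative of $\arg L(e^{i\theta})$ is $(|\alpha|^2-|\beta|^2)/|L|^2$. Its integral over $[0,\pi]$ is $\pi$ if $L$ is elliptic and $-\pi$ if $L$ is hyperbolic. Let $\Theta(\theta)$ be the argument at $e^{i\theta}$ of a product of such factors, of which at least one is hyperbolic and at most $n\ge1$ are elliptic. Then $\Theta'$ has period $\pi$, and
\begin{equation}\label{eq-turning}
\int_0^\pi\max(\Theta',0)\,d\theta<n\pi .
\end{equation}

For $z\ne0$, let $H_z=\{u:(z,z^ku)\in H\}$. This compact set is empty for $|z|>1$, and contains $\gamma(\arg z)$ for $|z|\le 1$. It is upper semicontinuous in $z$, and
\begin{equation}\label{eq-monotone}
H_z\subset H_{tz}\qquad\text{for }0<t\le1 .
\end{equation}

\begin{lemma}\label{lem-connected}
For $0<|z|\le1$, the set $H_z$ is connected and has connected complement.
\end{lemma}

\begin{proof}
The complement is connected because $H_z$ is polynomially convex. Suppose that some $H_{z_0}$ has a nonempty, open and closed subset $C$ that does not contain $\gamma(\arg z_0)$. Choose a bounded open set $N\supset C$ with $\ba N\cap H_{z_0}=C$. Let $t\geq 1$ be the largest number for which $H_{tz_0}$ meets $C$, and put $z_1=tz_0$.

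By \eqref{eq-monotone}, $H_{z_1}$ misses $\bdy N$. So there is a closed disc $\ba\Delta$ centred at $z_1$ such that $H_z\cap\bdy N=\emptyset$ and $\gamma(\arg z)\notin\ba N$ for $z\in\ba\Delta$. The set $W=H\cap\{z\in\Delta,\ u\in N\}$ is relatively open in $H\setminus K$. It has a point over $z_1$, and $bW$ lies over $\bdy\Delta$. By \eqref{eq-monotone} and the choice of $t$, the set $\ba W$ has no point over $sz_1$ for $s>1$. For $s$ close to $1$, the function $1/|z-sz_1|$ contradicts Result~\ref{res-rossi}.
\end{proof}

\section{Stability under higher order terms}\label{sec-stable}

The proof below combines rescaling with a stability argument of the kind used for compact totally real sets in \cite{Fo,LW}.

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
We have $H=K$. Put $f_r(z)=r^{-k}f(rz)$, and let $K_r$ be the graph of $f_r$ over $\ba\disc$. As $r\to0$, $f_r\to p$ in $\smoo^1(\ba\disc)$. By upper semicontinuity of hulls,
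\begin{equation}\label{eq-close}
\max_{\hull{K_r}}|w-f_r(z)|\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}
For $1/2\le|a|\le1$ and small $r$, consider Wermer's polynomial
\[
Q(z,w)=\frac{(z-a)\big(w-f_r(a)-(f_r)_z(a)(z-a)\big)}{(f_r)_{\zb}(a)}.
\]
Since $p_{\zb}$ has no zero on this annulus, there is $\delta>0$ such that, for all such $a$ and all small $r$,
\[
\rl Q\ge|z-a|^2/2\qquad\text{on }K_r\cap\{|z-a|\le\delta\}.
\]
By \eqref{eq-close}, there is then $r_0>0$, independent of $a$, such that $\rl Q>0$ on $\hull{K_r}\cap\{|z-a|=\delta\}$ for $r\le r_0$.

Let $W=(\hull{K_r}\setminus K_r)\cap\{|z-a|<\delta\}$. Then $\rl Q\ge0$ on $bW$, with equality only at $(a,f_r(a))$. Suppose that $x\in W$ lies over $a$. By Result~\ref{res-rossi}, $x$ has a representing measure on $bW$. As $Q(x)=0$, this measure is the point mass at $(a,f_r(a))$. This contradicts $x\notin K_r$.

Thus $\hull{K_r}\setminus K_r\subset\{|z|<1/2\}$ for all $r\le r_0$. After undoing the rescaling, Lemma~\ref{lem-shrink} shows that the graph of $f$ over $\{|z|\le r_0\}$ is polynomially convex. So is its intersection with any closed ball.
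\end{proof}

\section{Hulls on which $w/z^k$ is bounded}\label{sec-bounded}

This section is devoted to the following statement, which is valid in every order.

\begin{proposition}\label{prop-bounded}
Suppose that $p_{\zb}$ has at most one elliptic factor. If $u=w/z^k$ is bounded on $H^*$, then $H=K$.
\end{proposition}

We work in the coordinates $(z,u)$. Let $A$ be either $\rea$ or a compact interval of length at most $\pi$, and put
\[
X_A=\{(re^{i\theta},\gamma(\theta)):0\le r\le1,\ \theta\in A\}.
\]
This set is starlike of weight $0$, and its part over $z=0$ is $\{0\}\times\gamma(A)$.

\begin{definition}
An interior point $\theta_0$ of $A$ is \emph{exposed in $A$} if, with $\tau=\gamma'(\theta_0)/|\gamma'(\theta_0)|$, the following hold:
\begin{itemize}
\item[(i)] $\gamma'(\theta)$ is a positive multiple of $\tau$ whenever $\theta\in A$ and $\gamma(\theta)=\gamma(\theta_0)$;
\item[(ii)] for all small $d>0$, the point $u_d=\gamma(\theta_0)+id\tau$ lies in the unbounded component of $\cplx\setminus\gamma(A)$.
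\end{itemize}
\end{definition}

\begin{lemma}\label{lem-exposed}
If $\theta_0$ is exposed in $A$, then $\hull{X_A}$ is trivial over the ray $\{\arg z=\theta_0\}$.
\end{lemma}

\begin{proof}
Fix $z_0=r_0e^{i\theta_0}$ with $0<r_0\le1$. For small $d>0$, let
\[
P(z,u)=u-u_d+id\tau z/z_0 .
\]
This polynomial vanishes at $(z_0,\gamma(\theta_0))$. By (ii), it has no zero on the hull of $\{0\}\times\gamma(A)$. By Lemma~\ref{lem-negative}, it suffices to show that every zero $(re^{i\theta},\gamma(\theta))\in X_A$ of $P$ is negative.

At such a zero, $|\gamma(\theta)-u_d|\le d/r_0$. Since $\gamma$ is an immersion, $\theta=\theta_1+O(d)$ for some $\theta_1\in A$ with $\gamma(\theta_1)=\gamma(\theta_0)$. By (i) and Taylor's formula,
\[
\frac{d}{d\theta}\arg(\gamma-u_d)
=\frac{\im\big(\gamma'(\theta)\,\ba{(\gamma(\theta)-u_d)}\big)}{|\gamma(\theta)-u_d|^2}
=\frac{|\gamma'(\theta_1)|\,d+O(d^2)}{|\gamma(\theta)-u_d|^2}>1
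\]
if $d$ is small enough. At the zero, the Jacobian of $P$ has the same sign as that of
\[
(\log r,\theta)\longmapsto\log(\gamma(\theta)-u_d)-\log r-i\theta .
\]
The latter equals $1-\frac{d}{d\theta}\arg(\gamma-u_d)$, which is negative.
\end{proof}

\begin{lemma}\label{lem-exists}
Suppose that $p_{\zb}$ has at most one elliptic factor. If $A$ is not a single point, then it has an exposed point.
\end{lemma}

\begin{proof}
Let $\kappa=(\arg\gamma')'$, and let $B$ be the set of unit vectors $-i\gamma'(\theta)/|\gamma'(\theta)|$ with $\kappa(\theta)\ge0$. By \eqref{eq-gammaprime} and \eqref{eq-turning}, the length of $B$ is at most $\int_0^\pi\max(\kappa,0)\,d\theta<\pi$.

For a unit vector $\nu$, let $\ell_\nu$ be the support line of $\gamma(A)$ with outer normal $\nu$. Suppose that $\theta$ is interior to $A$ and $\gamma(\theta)\in\ell_\nu$. Then $i\gamma'(\theta)/|\gamma'(\theta)|=\pm\nu$. If the sign is minus, then $0\ge\rl(\ba\nu\gamma''(\theta))=-\kappa(\theta)|\gamma'(\theta)|$, and so $\nu\in B$.

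Consequently, if $\nu\notin B$ and $\ell_\nu$ does not contain the image of an endpoint of $A$, then the sign is plus at every point of contact. Each point of contact is then exposed. This settles the case $A=\rea$.

Let $A=[a,b]$, and suppose that there is no such $\nu$. For $c\in\gamma(A)$, put $N(c)=\{\nu:c\in\ell_\nu\}$. This set lies in a closed half-circle, since $\gamma(A)$ is not a point. The sets $N(\gamma(a))$ and $N(\gamma(b))$ together cover the complement of $B$, which has length greater than $\pi$. Hence $\gamma(a)\ne\gamma(b)$, and $N(\gamma(a))$ has positive length. For interior $\theta$, the set $N(\gamma(\theta))$ has at most two elements. So $a$ is the only preimage of $\gamma(a)$ in $A$.

It follows that $\gamma(a)$ has a neighbourhood $V$ which meets $\gamma(A)$ only in a simple arc $\gamma([a,a+\eta))$, and for which $V\setminus\gamma(A)$ is connected. The set $V$ contains points beyond a support line. Thus $V\setminus\gamma(A)$ lies in the unbounded component of $\cplx\setminus\gamma(A)$, and every $\theta_0>a$ close to $a$ is exposed.
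\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-bounded}]
We first show that $\hull{X_\rea}$ is trivial over $\cplx\setminus\{0\}$. Suppose that $x\in\hull{X_\rea}\setminus X_\rea$ has $z(x)\ne0$. By Lemmas~\ref{lem-exposed} and~\ref{lem-exists} and the periodicity of $\gamma$, the set $\hull{X_\rea}$ is trivial over two opposite rays. Apply Lemma~\ref{lem-max}, with $\varphi$ the modulus of a polynomial, to the part of $\hull{X_\rea}\setminus X_\rea$ over the open half-plane that contains $z(x)$. We obtain $x\in\hull{X_A}$ for an interval $A$ of length $\pi$.

By upper semicontinuity of hulls, there is a shortest compact interval $[a,b]\subset A$ with $x\in\hull{X_{[a,b]}}$. We have $a<b$, since otherwise $X_{[a,b]}$ is a line segment. The hull $\hull{X_{[a,b]}}$ lies over the convex sector $\{a\le\arg z\le b\}\cup\{0\}$. By the same two lemmas, it is trivial over a ray $\{\arg z=\theta_0\}$ with $a<\theta_0<b$. Its points outside $X_{[a,b]}$ with $z\ne0$ thus form two relatively open sets, one on each side of this ray. Lemma~\ref{lem-max} places $x$ in $\hull{X_{[a,\theta_0]}}$ or in $\hull{X_{[\theta_0,b]}}$. This contradicts the minimality of $[a,b]$.

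Now let $Q(z,u)$ be a polynomial. The function $|Q(z,w/z^k)|$ is bounded on $H^*$. By Lemma~\ref{lem-max} with $W=H^*\setminus K$, it is at most $\max_{X_\rea}|Q|$ there. So $(z,u)$ maps $H^*$ into $\hull{X_\rea}$, and the first step gives $H^*\subset K$. Finally, $W=H\setminus K$ now lies in $\{z=0\}$, so $bW\subset\{0\}$. By Result~\ref{res-rossi}, $W$ is empty.
\end{proof}

\section{Proofs of Theorem~\ref{thm-main} and Theorem~\ref{thm-minimal}}\label{sec-convex}

We give two criteria for the boundedness of $u$.

\begin{lemma}\label{lem-valence}
Let $k\ge3$. If $q$ takes some value at least $k-1$ times in $\disc$, then $u$ is bounded on $H^*$.
\end{lemma}

\begin{proof}
All nearby values are also taken at least $k-1$ times, so we may choose such a value $c\notin q(\bdy\disc)$. The form $p-cz^k$ has at most one elliptic factor. Let $\Theta(\theta)$ be its argument at $e^{i\theta}$. Then $\Theta(2\pi)-\Theta(0)\le2\pi(2-k)<0$, so $\Theta$ takes every value modulo $2\pi$.

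By \eqref{eq-turning}, the image under $\Theta$ of $\{\theta\in[0,2\pi]:\Theta'(\theta)\ge0\}$ has length less than $2\pi$. Hence there is $\theta_0$ such that $\Theta'(\theta)<0$ whenever $\Theta(\theta)\equiv\Theta(\theta_0)\pmod{2\pi}$. For $\lambda>0$, let
\[
P(z,w)=w-cz^k-\lambda e^{i\Theta(\theta_0)} .
\]
At a zero of $P$ on $K$ with $z=re^{i\theta}$, we have $\Theta(\theta)\equiv\Theta(\theta_0)$, and the Jacobian has the sign of $k\Theta'(\theta)$. So all the zeros are negative, and $P(0)\ne0$. By varying $\lambda$, we can place a zero over any point $re^{i\theta_0}$ with $0<r\le1$. By Lemma~\ref{lem-negative}, $H$ is trivial over the ray $\{\arg z=\theta_0\}$. By symmetry, it is trivial over the opposite ray as well.

Let $W$ be the part of $H^*\setminus K$ over the half-plane $\{|\arg z-\beta|<\pi/2\}$, where $\beta=\theta_0\pm\pi/2$. Then $bW\cap\{z\ne0\}\subset K$. Since $|u|\le C|z|^{-k}$ on $H^*$, the function
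\[
\log|u|-\eps\rl\big((e^{-i\beta}z)^{-1/2}\big)
\]
is bounded above on $\ba W\cap\{z\ne0\}$ for each $\eps>0$. Applying Lemma~\ref{lem-max} and letting $\eps\to0$, we get $|u|\le\max|\gamma|$ on $W$.
\end{proof}

\begin{lemma}\label{lem-twoloops}
Let $k=4$. Suppose that $q'$ has at least two zeros in $\disc$, and that $q$ takes no value three times in $\disc$. Then $u$ is bounded on $H^*$.
\end{lemma}

\begin{proof}
The zeros of $q'$ in $\disc$ are simple, and their images under $q$ are distinct. Choose two of them, $c_1$ and $c_2$, and put $u_i=q(c_i)$. If $u_i$ had a preimage on $\bdy\disc$, some nearby value would be taken three times in $\disc$. So the double root $c_i$ is the only solution of $q=u_i$ in $\ba\disc$. Let $\Omega=\cplx\setminus\{u_1,u_2\}$.
\smallskip

\noindent\textbf{Step 1: $u$ maps $H^*$ into $\Omega$.}
The form $p-u_iz^4$ has two hyperbolic and two elliptic factors. Its argument $\Theta$ on the unit circle therefore has period $\pi$, and \eqref{eq-turning} gives $\max\Theta-\min\Theta<2\pi$. Thus, for a suitable real $\alpha$, Lemma~\ref{lem-oka} applies to $X=K$ and $R=e^{i\alpha}(w-u_iz^4)$, with $Z=\{0\}$. It follows that $u\ne u_i$ on $H^*$.
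\smallskip

\noindent\textbf{Step 2: the loop $\gamma|_{[0,\pi]}$ is hyperbolic.}
Let $\Pi:\{\im\tau>0\}\to\Omega$ be the universal covering. The deck group is $\pi_1(\Omega)$. It is free on loops $a,b$ that go once around $u_1,u_2$, chosen so that $ab$ goes around both. Its parabolic elements are the conjugates of the nonzero powers of $a$, $b$ and $ab$. All its other nontrivial elements are hyperbolic.

The polynomial $q$ maps $\ba\disc\setminus\{c_1,c_2\}$ into $\Omega$, with local degree two at $c_1$ and $c_2$. Hence the loop $q|_{\bdy\disc}$, which is $\gamma|_{[0,\pi]}$ reversed, is represented by $x^2y^2$, where $x$ is conjugate to $a$ and $y$ to $b$. If $x^2y^2$ were not hyperbolic, abelianizing would show that it is conjugate to $(ab)^2$. But in the infinite dihedral group $\langle a,b\mid a^2,b^2\rangle$, the element $x^2y^2$ is trivial and $(ab)^2$ is not. (This is a special case of Lyndon's theorem on the equation $x^2y^2=z^2$ \cite{Ly}.)

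We may therefore normalize $\Pi$ so that a lift $\widetilde\gamma$ of $\gamma$ satisfies $\widetilde\gamma(\theta+\pi)=\lambda\widetilde\gamma(\theta)$, where $\lambda>0$, $\lambda\ne1$, and $\Pi(\lambda\tau)=\Pi(\tau)$.
\smallskip

\noindent\textbf{Step 3: the maximum principle on the covering.}
Let $z=re^{i\theta}$ with $0<r\le1$. By Step~1 and Lemma~\ref{lem-connected}, $H_z$ has a simply connected neighbourhood in $\Omega$. On it there is a unique branch $\Lambda$ of $\Pi^{-1}$ with $\Lambda(\gamma(\theta))=\widetilde\gamma(\theta)$. The germ of $\Lambda$ along the connected set $H_z$ does not depend on the neighbourhood. By upper semicontinuity, the same branch serves for all nearby $z$. Replacing $\theta$ by $\theta+2\pi$ multiplies $\Lambda$ by $\lambda^2$, which does not change its argument.

The germs of $\arg\Lambda(u)$ thus fit together to give a pluriharmonic function $\varphi$ near $H^*$, with values in $(0,\pi)$. On $K\setminus\{0\}$ we have $\varphi=\arg\widetilde\gamma$, and these values fill a compact interval $I\subset(0,\pi)$. Lemma~\ref{lem-max}, applied to $\pm\varphi$, shows that $\varphi(H^*)\subset I$. Hence
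\[
u(H^*)\subset\Pi(\{\arg\tau\in I\}).
\]
The set on the right is compact, because $\Pi(\lambda\tau)=\Pi(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implication (a)$\Rightarrow$(c) follows from the maximum principle. The implication (c)$\Rightarrow$(b) follows from Theorem~\ref{thm-positive}, applied to small discs; that theorem is proved independently in Section~\ref{sec-hull}.

Assume (b). Then $p_{\zb}$ has at most one elliptic factor, and $q'$ has at least $k-2$ zeros in $\disc$. If $k=3$, a critical value is taken at least twice in $\disc$, so Lemma~\ref{lem-valence} applies. If $k=4$, either Lemma~\ref{lem-valence} or Lemma~\ref{lem-twoloops} applies. In each case $u$ is bounded on $H^*$. Proposition~\ref{prop-bounded} gives $H=K$, and Theorem~\ref{thm-stable} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cubic}]
The index is positive exactly when $q'(\xi)=a_1+2a_2\xi+3a_3\xi^2$ has no zero in $\ba\disc$. By the Schur--Cohn test, this means that $|a_1|^2-9|a_3|^2>2|\ba{a_1}a_2-3\ba{a_2}a_3|$.
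\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-minimal}]
All the factors of $p_{\zb}$ are hyperbolic. After multiplying $w$ by a constant, we may assume that
\[
p_v(z,v)=\prod_{l=1}^{k-1}(v-c_lz),\qquad|c_l|<1 .
\]
For $|a|=1$ and $s\ge0$, define
\[
\sigma(z)=\frac{1+s}{z+sa},\qquad P(z,w)=(z+sa)^k\big(p(z,\sigma(z))-w\big).
\]
Then $P$ is a polynomial. On $S$ it equals $\ell(z)G_{s,a}(z)$, where
\begin{align*}
\ell(z)&=(z+sa)(\sigma(z)-\zb)=1-|z|^2+s(1-a\zb),\\
G_{s,a}(z)&=(z+sa)^{k-1}\int_0^1p_v\big(z,\zb+t(\sigma(z)-\zb)\big)\,dt .
\end{align*}
The function $G_{s,a}(z)$ is a polynomial in $z,\zb,s,a$.

We claim that $G_{0,a}$ has no zero in $\ba\disc$. With $\rho=|z|^2$,
\[
G_{0,a}(z)=\int_0^1\prod_{l=1}^{k-1}\big(\rho+t(1-\rho)-c_lz^2\big)\,dt .
\]
This equals $1/k$ if $\rho=0$, and it is clearly nonzero if $\rho=1$. Let $0<\rho<1$. Result~\ref{res-GWS}, applied to the points $b_l=c_lz^2$, gives $b$ with $|b|<\rho$ such that
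\[
G_{0,a}(z)=\int_0^1\big(\rho+t(1-\rho)-b\big)^{k-1}dt=\frac{(1-b)^k-(\rho-b)^k}{k(1-\rho)} .
\]
Since $|1-b|>|\rho-b|$, the claim follows.

By compactness, we can fix $s>0$ and $\lambda\in(1,1+s)$ such that $G_{s,a}$ has no zero in $\{|z|\le\lambda\}$ for any $a$. The zeros of $\ell$ are $a$ and $-(1+s)a$. At $z=a$ we have $|\ell_z|=1<1+s=|\ell_{\zb}|$. So the only zero of $P$ on $S\cap\{|z|\le\lambda\}$ lies over $a$, and it is negative. By Lemma~\ref{lem-negative}, the hull of this set is trivial over the unit circle.

After rescaling, $H$ is trivial over $\{|z|=1/\lambda\}$. By \eqref{eq-monotone}, it is trivial over $\{|z|\ge1/\lambda\}$. Homogeneity and Lemma~\ref{lem-shrink} give $H=K$, and Theorem~\ref{thm-stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-thin}]
Bharali \cite{B3} proved two statements for real-valued nonparabolic $p$. If the index is not positive, then $S$ is locally polynomially convex, and we conclude by Theorem~\ref{thm-stable}. If the index is positive, then $M$ is not locally polynomially convex; under our smoothness assumption this follows from Theorem~\ref{thm-positive}.
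\end{proof}

\section{Proofs of Theorem~\ref{thm-positive} and Theorem~\ref{thm-sharp}}\label{sec-hull}

The idea of the next proof is to solve a nonlinear $\ba\bdy$-equation whose solutions are holomorphic away from a given graph. It comes from Chirka's generalization of Hartogs' lemma \cite{Ch}. We add a boundary condition through which the index enters.

\begin{proof}[Proof of Theorem~\ref{thm-positive}]
We may take $\Delta=\disc$. Let $j\ge1$ be the winding number, and let $\alpha(\theta)$ be a continuous argument of $f_{\zb}(e^{i\theta})$. Put
\[
m=\min_{\bdy\disc}|f_{\zb}|,\qquad C_0=4\max_{\ba\disc}|f_{z\zb}|,\qquad C_1=\max|\alpha'| .
\]

\noindent\textbf{Step 1: approximate solutions.}
For $\eps>0$, we look for $h=e^v$ such that
\begin{equation}\label{eq-dbar}
v_{\zb}=-\frac{f_{\zb}\,\ba h}{\max(|h|^2,\eps^2)}\ \text{ in }\disc,\qquad
|h|=2\eps\ \text{ on }\bdy\disc,\qquad \im v(1)=\alpha(0).
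\end{equation}
The right-hand side of the equation is continuous in $(z,v)$ and bounded by $\max|f_{\zb}|/\eps$. The linear problem of prescribing $v_{\zb}$, $\rl v|_{\bdy\disc}$ and $\im v(1)$ is solved by the Cauchy and Schwarz integrals. For our boundary data, it takes bounded sets of right-hand sides to bounded sets in $\smoo^{1/2}(\ba\disc)$. Schauder's fixed point theorem therefore gives a solution $v$ of \eqref{eq-dbar}. The right-hand side is then H\"older continuous, so $v\in\smoo^1(\ba\disc)$.

We have $|h_{\zb}|\le|f_{\zb}|$, and $f+h$ is holomorphic on $\{|h|>\eps\}$. On that set, the Laplacian of $|h|$ is at least $-4|h_{z\zb}|\ge-C_0$. Hence $U=\max(|h|,2\eps)$ has Laplacian at least $-C_0$ on $\disc$, in the sense of distributions. It follows that
\begin{equation}\label{eq-upper}
|h|\le2\eps+C_0(1-|z|^2)/4 .
\end{equation}

\noindent\textbf{Step 2: a lower bound.}
Let $\psi(\theta)=\im v(e^{i\theta})+\theta-\alpha(\theta)$. Then $\psi(0)=0$ and $\psi(2\pi)=2\pi(1-j)\le0$. So there is $\theta_0$ with $\psi(\theta_0)=0$ and $\psi'(\theta_0)\le0$. At the point $e^{i\theta_0}$, the number $\zb f_{\zb}/h$ is positive and $\im v_\theta\le C_1$. On $\bdy\disc$, equation \eqref{eq-dbar} reads $v_r+iv_\theta=-2\zb f_{\zb}/h$. Taking real parts and multiplying by $|h|=2\eps$, we obtain
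\begin{equation}\label{eq-slope}
-\frac{\bdy|h|}{\bdy r}(e^{i\theta_0})\ge2m-2\eps C_1 .
\end{equation}

Fix $\eta\in(0,1/2]$ with $C_0\eta\le m/2$, and let $\mu=\max_{\ba\disc}|h|$. On the annulus $1-\eta\le r\le1$, the radial function
\[
B(r)=\mu(1-r)/\eta+C_0(1-r)(r-1+\eta)
\]
has Laplacian at most $-C_0$. We have $U\le2\eps+B$ on both boundary circles, hence on the whole annulus, with equality on $\bdy\disc$. The left-hand side of \eqref{eq-slope} is therefore at most $-B'(1)=\mu/\eta+C_0\eta$. We conclude that $\mu\ge m\eta$ for all small $\eps$.
\smallskip

\noindent\textbf{Step 3: the limit.}
The functions $h$ are uniformly bounded, and so are the derivatives $h_{\zb}$. They are thus equicontinuous on compact subsets of $\disc$. In view of \eqref{eq-upper}, they converge uniformly on $\ba\disc$ along some sequence $\eps\to0$. The limit $h_0$ vanishes on $\bdy\disc$ and satisfies $\max|h_0|\ge m\eta$. The function $g=f+h_0$ is holomorphic on $\{h_0\ne0\}$. Any component $D$ of this set has the required properties.
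\end{proof}

Discs through the singular point that arise from double points of $\gamma$ were first found by Wiegerinck \cite{Wi}. The construction below needs no subharmonicity.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
For the first polynomial, take $p=z^m\zb^{\,k-m}$ with $m=(k-1+j)/2$. Its index is $j$. The polynomial $z^{1-j}w$ equals $|z|^{2(k-m)}$ on $K$. Since it is real there, every representing measure on $K$ is carried by one of its level sets. These level sets are the origin and the circles $K\cap\{|z|=r\}$. On each circle, $\zb$ is a constant multiple of the polynomial $z^{-j}w$. So all the level sets are polynomially convex, and $H=K$.

For the second polynomial, let $d=(k-1-j)/2$, so that $d\le k-3$. For small $\delta>0$, put
\[
q(\xi)=\int_{1+\delta}^{\xi}s^d(s-1-\delta)^2\,ds,\qquad p=z^kq(\zb/z).
\]
Then $p$ is a homogeneous polynomial of degree $k$, and
\[
p_{\zb}=z^{k-3-d}\,\zb^{\,d}\,\big(\zb-(1+\delta)z\big)^2 .
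\]
There are exactly $d$ hyperbolic factors, so the origin is nonparabolic of index $j$.

As $\delta\to0$, the curves $t\mapsto\delta^{-3}\gamma(\delta t/2)$ converge to $-(1+it)^3/3$ in $\smoo^1$ on bounded intervals. On $[-\sqrt3,\sqrt3]$, the limit curve is closed, its argument increases by $2\pi$ with positive derivative, and its two ends cross transversally. These properties persist under small $\smoo^1$ perturbations. Hence, for small $\delta$, there is an interval $[a,b]$ such that $\gamma|_{[a,b]}$ is the positively oriented boundary of a Jordan domain, and this boundary is smooth except for one corner of nonzero angle.

Let $\phi$ be a conformal map of $\disc$ onto this domain that sends $1$ to the corner. It is H\"older continuous on $\ba\disc$. So $\phi(e^{is})=\gamma(\vartheta(s))$, where $\vartheta:[0,2\pi]\to[a,b]$ is an increasing, H\"older continuous bijection. The function
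\[
\vartheta(s)-\frac{b-a}{2\pi}(s-\pi)
\]
has equal values at $0$ and $2\pi$. By Privalov's theorem, it equals $\im\Psi(e^{is})$ for some $\Psi$ that is holomorphic on $\disc$ and continuous on $\ba\disc$. Set
\[
Z(\tau)=(1-\tau)^{(b-a)/\pi}e^{\Psi(\tau)} .
\]
Then $Z$ is continuous on $\ba\disc$, $Z(1)=0$, and $\arg Z(e^{is})=\vartheta(s)$ for $0<s<2\pi$. Therefore $Z^k\phi=p(Z,\ba Z)$ on $\bdy\disc$. For every $t>0$, the map
\[
\tau\longmapsto\big(tZ(\tau),\,t^kZ(\tau)^k\phi(\tau)\big)
\]
is thus a nonconstant analytic disc attached to $S$. It is not contained in $S$, because $S\setminus\{0\}$ is totally real. These discs shrink to the origin as $t\to0$.
\end{proof}

\section{Questions}\label{sec-questions}

For $k\geq5$, our theorems show that the index determines local polynomial convexity if it is positive or equal to $1-k$, and that it does not if it lies between $5-k$ and $0$. One value is left.

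\begin{question}
Let $k\ge5$. Is every nonparabolic CR singularity of order $k$ and index $3-k$ locally polynomially convex?
\end{question}

\noindent By Proposition~\ref{prop-bounded} and Theorem~\ref{thm-stable}, it would be enough to bound $w/z^k$ on $H^*$. Lemma~\ref{lem-valence} does so when $q$ takes some value $k-1$ times in $\disc$.

\begin{question}
In the range $5-k\le\Ind_M(0)\le0$, is the local polynomial convexity of $S$ determined by the topological type of the immersed curve $\gamma$?
\end{question}

\begin{question}
Can the domain $D$ in Theorem~\ref{thm-positive} always be chosen simply connected?
\end{question}

\end{document}
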